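\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\G}{G_{d,n}}
\newcommand{\V}{\|V\|}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\heightex}{heightex}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}

\title{An elementary proof of Buet's rectifiability theorem\\ for limits of varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B.~Buet proved that a weak--$\ast$ limit of $d$--varifolds is rectifiable if, above scales tending to $0$, these varifolds are uniformly Ahlfors regular and have bounded averaged height excess. We give a short proof of this theorem, without any assumption on the total masses. A two-point inequality, obtained by looking at a single ball, replaces Pajot's theorem on Jones' $\beta$ numbers, and Fatou's lemma replaces the uniform convergence of the energies.
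\end{abstract}

\tableofcontents

\section*{Introduction}

Point clouds and pixelized surfaces can be regarded as $d$--varifolds, that is, as Radon measures on the pairs $(x,P)$ made of a point and a $d$--plane. They are not rectifiable, and their first variations are usually not uniformly bounded, so that Allard's compactness theorem \cite{allard} does not apply to them. Which estimates on a sequence of such objects guarantee that its limit is rectifiable? Let us recall the answer of B.~Buet \cite{buet}, starting from the case of sets.

\begin{itemize}
\item For a set, flatness can be measured by the $\beta$ numbers of P.~W.~Jones \cite{jones} and by their integral versions, due to G.~David and S.~Semmes \cite{DS}. The number $\beta_2(x,r)$ is the normalized ${\rm L}^2$ distance from the set to the best affine $d$--plane in $B_r(x)$. H.~Pajot \cite{pajot} proved that a compact set of finite $\cH^d$ measure is rectifiable if, at almost all of its points, the lower density is positive and $\int_0^1\beta_2(x,r)^2\,\frac{dr}{r}$ is finite. J.~Azzam and X.~Tolsa \cite{AT} later removed the assumption on the lower density.

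\item A $d$--varifold $V$ in an open set $\Omega\subset\R^n$ comes with its own planes, and flatness can be measured against them. Writing $\V$ for the mass of $V$, define the \emph{height excess} and, for $\alpha\geq0$, the \emph{averaged height excess} by
\begin{align*}
\heightex(x,P,V,r)&=\frac1{r^d}\int_{B_r(x)\cap\Omega}\left(\frac{\dist(y-x,P)}{r}\right)^2 d\V(y)\:,\\
E_\alpha(x,P,V)&=\int_{\{\alpha<r<1\}}\heightex(x,P,V,r)\,\frac{dr}{r}\:.
\end{align*}
The \emph{static} theorem of \cite{buet} concerns a single varifold.

\begin{theo}\label{static}
Let $V$ be a $d$--varifold in $\Omega$ and let $0<C_1\leq C_2$. Suppose that
\begin{enumerate}[(i)]
\item $\V$--almost every $x$ satisfies
\begin{equation}\label{ahlfors}
C_1r^d\leq\V(B_r(x))\leq C_2r^d\quad\text{whenever } 0<r<\dist(x,\Omega^c)\:,
\end{equation}
\item $E_0(x,P,V)<+\infty$ for $V$--almost every $(x,P)$.
\end{enumerate}
Then $V$ is rectifiable.
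\end{theo}

\item The main theorem of \cite{buet} concerns the \emph{approximation} case, where nothing is known about the $i$-th varifold below some scales $\alpha_i$ and $\beta_i$.

\begin{theo}\label{main}
Let $V_i\wto V$ be $d$--varifolds in $\Omega$, let $\alpha_i,\beta_i$ be positive numbers tending to $0$, and let $0<C_1\leq C_2$. Suppose that
\begin{enumerate}[(i)]
\item for each $i$, $\|V_i\|$--almost every $x$ satisfies
\begin{equation}\label{ahlfors_i}
C_1r^d\leq\|V_i\|(B_r(x))\leq C_2r^d\quad\text{whenever } \beta_i<r<\dist(x,\Omega^c)\:,
\end{equation}
\item $\displaystyle\sup_i\int_{\Omega\times\G}E_{\alpha_i}(x,P,V_i)\,dV_i(x,P)<+\infty$.
\end{enumerate}
Then $V$ is rectifiable.
\end{theo}
\end{itemize}

These are Theorems 3 and 4 of \cite{buet} (we use the numbering of the arXiv version). It is also assumed there that the total masses are finite or uniformly bounded, and that $\alpha_i$ and $\beta_i$ decrease. We will not need this.

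Buet deduces Theorem~\ref{static} from Pajot's theorem. She then obtains Theorem~\ref{main} through a uniform form of weak--$\ast$ convergence, a localization of the energies, and successive extractions which adjust the speed of convergence of $V_i$ to $\alpha_i$ \cite[Propositions 11--15]{buet}. Two observations allow us to dispense with both parts.
\begin{enumerate}[$-$]
\item The plane in $\beta_2(x,r)$ may rotate as $r\to0$, and this is what makes Pajot's theorem difficult. The plane in $E_0$ is fixed. A point $y$ far from $x+P$ is surrounded by a ball which is also far from $x+P$, and this ball alone gives
\[
\left(\frac{\dist(y-x,P)}{|y-x|}\right)^{d+2}\leq C\int_0^{3|y-x|}\heightex(x,P,V,r)\,\frac{dr}{r}\:.
\]
So a plane of finite energy is tangent in the classical sense, and Lipschitz parametrizations are obtained by inverting orthogonal projections.
\item The energies need not converge: lower semicontinuity is enough. At a fixed radius, the total height excess is the integral of a nonnegative lower semicontinuous function against $V_i\otimes\|V_i\|$. Fatou's lemma in $r$ then applies, whatever the speed of $\alpha_i$.
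\end{enumerate}

The devices we use are classical, and our contribution is to show that they suffice. The ball argument is the one which bounds $\beta_\infty$ by a power of an integral $\beta$ number in \cite{DS}. Close versions of it are used by P.~Strzelecki and H.~von der Mosel \cite{SvdM} for tangent-point energies, and by M.~Villa \cite{villa} to pass from approximate tangents to true ones. The inversion of projections is the argument of \cite[Lemma 15.13]{mattila}. Proving the semicontinuity of an energy by means of product measures is usual in potential theory \cite{landkof}. Two smaller steps, the limit of the density bounds and the identification of the tangent plane, are shortened forms of Proposition~10 and of Proposition~7 and Lemma~3 in \cite{buet}.

In Theorem~\ref{static}, the rectifiability of $\V$ could also be deduced from other general criteria with fixed planes. These include H.~Federer's theorem on approximate tangent cones (\cite{federer}, \cite[Corollary 15.16]{mattila}) and D.~D\k{a}browski's theorem on conical energies \cite{dabrowski}. See \cite[Section 3]{kolasinski} for the link between height excess and approximate tangent cones, and \cite{DNI} for the contrast between fixed and rotating planes. Those criteria need weaker density assumptions, but they must handle cones of small mass, by a covering argument or a corona decomposition. Our cones are empty, and we quote no rectifiability criterion.

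Section~\ref{facts} fixes the notation and lists the textbook facts we rely on. Theorem~\ref{static} is proved in Section~\ref{static_section} and Theorem~\ref{main} in Section~\ref{approx_section}.

\section{Some background on measures and varifolds}\label{facts}

Throughout, $1\leq d<n$ are integers and $\Omega\subset\R^n$ is open.
\begin{enumerate}[$-$]
\item $\Omega^c=\R^n\setminus\Omega$, with the convention $\dist(x,\emptyset)=+\infty$.
\item $B_r(x)$ and $\overline B_r(x)$ are the open and closed balls, and $\cH^d_{|S}$ is the $d$--dimensional Hausdorff measure restricted to $S$.
\item $\G$ is the set of $d$--dimensional linear subspaces of $\R^n$. It is compact for the operator norm distance $\|\Pi_P-\Pi_Q\|$, where $\Pi_P$ projects orthogonally onto $P$.
\end{enumerate}

\subsection{Weak--$\ast$ convergence}

For positive Radon measures on a locally compact separable metric space $X$, we write $\mu_i\wto\mu$ if $\int\varphi\,d\mu_i\to\int\varphi\,d\mu$ for all $\varphi\in{\rm C}_c(X)$. In that case (see \cite[Section 1.4]{AFP}),
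\begin{equation}\label{portmanteau}
\int f\,d\mu\leq\liminf_i\int f\,d\mu_i\qquad\text{and}\qquad\limsup_i\mu_i(K)\leq\mu(K)
\end{equation}
for every lower semicontinuous $f\geq0$, such as the indicator of an open set, and every compact $K$.

We also recall that if $\mu_i\wto\mu$ in $X$ and $\nu_i\wto\nu$ in $Y$, then
\begin{equation}\label{product}
\mu_i\otimes\nu_i\wto\mu\otimes\nu\quad\text{in }X\times Y\:.
\end{equation}
Indeed, convergence holds for products $f(x)g(y)$ with $f\in{\rm C}_c(X)$ and $g\in{\rm C}_c(Y)$. By the Stone--Weierstrass theorem, any $\varphi\in{\rm C}_c(X\times Y)$ is a uniform limit of finite sums of such products supported in a fixed compact set, and the masses of $\mu_i\otimes\nu_i$ on this set are bounded.

\subsection{Rectifiable varifolds}

A set $S\subset\R^n$ is \emph{countably $d$--rectifiable} if $\cH^d$--almost all of it is covered by countably many Lipschitz images of $\R^d$. Let $S\subset\Omega$ be a Borel set of this kind, and let $\theta>0$ be a Borel function on $S$ such that $\mu=\theta\cH^d_{|S}$ is a Radon measure in $\Omega$. Then at $\mu$--almost every $x$ there is an \emph{approximate tangent plane} $T_xS\in\G$, characterized by
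\begin{equation}\label{tangent}
\lim_{r\to0}\frac1{r^d}\int\varphi\left(\frac{y-x}{r}\right)d\mu(y)=\theta(x)\int_{T_xS}\varphi\,d\cH^d\quad\text{for all }\varphi\in{\rm C}_c(\R^n)
\end{equation}
(see \cite[Theorem 2.83(i)]{AFP}). This is the fact which gives a meaning to the following definition. We do not use its converse.

\begin{dfn}
A \emph{$d$--varifold} in $\Omega$ is a positive Radon measure $V$ on $\Omega\times\G$, and its \emph{mass} is the measure $\V(A)=V(A\times\G)$. It is \emph{rectifiable} if $V=\theta\cH^d_{|S}\otimes\delta_{T_xS}$ for some $S$ and $\theta$ as above. Equivalently, $\V=\theta\cH^d_{|S}$ and $P=T_xS$ for $V$--almost every $(x,P)$.
\end{dfn}

Since $\G$ is compact, $V_i\wto V$ implies $\|V_i\|\wto\V$.

\section{The static case}\label{static_section}

We first show that finite energy confines the nearby points to a cone, and that this yields Lipschitz parametrizations. Theorem~\ref{static} then follows.

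\subsection{From the averaged height excess to Lipschitz parametrizations}

\begin{lemma}[Two-point inequality]\label{two_point}
Let $V$ be a $d$--varifold in $\Omega$ and let $x,y\in\Omega$ be such that $\rho=|y-x|$ satisfies $0<3\rho<\dist(x,\Omega^c)$. If the lower bound in \eqref{ahlfors} holds at $y$, then for every $P\in\G$,
\[
\frac{C_1}{3}\left(\frac{\dist(y-x,P)}{6\rho}\right)^{d+2}\leq\int_0^{3\rho}\heightex(x,P,V,r)\,\frac{dr}{r}\:.
\]
\end{lemma}

\begin{proof}
Let $h=\dist(y-x,P)$. We have $h\leq\rho$ and we may assume $h>0$. The ball $B_{h/2}(y)$ lies in $B_{2\rho}(x)$, its mass is at least $C_1(h/2)^d$, and each of its points $z$ satisfies $\dist(z-x,P)\geq h/2$. Hence, for $2\rho<r<3\rho$,
\[
\heightex(x,P,V,r)\geq\frac{(h/2)^2\,C_1(h/2)^d}{(3\rho)^{d+2}}=C_1\left(\frac{h}{6\rho}\right)^{d+2}.
\]
Integrate this inequality, using $\int_{2\rho}^{3\rho}\frac{dr}{r}\geq\frac13$.
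\end{proof}

The next lemma is the usual remark on sets contained in cones.

\begin{lemma}\label{cone}
Let $S\subset\R^n$. Suppose that for each $x\in S$ there are $P\in\G$ and $\delta>0$ such that
\begin{equation}\label{cone_condition}
\dist(y-x,P)\leq\tfrac14|y-x|\quad\text{for all }y\in S\cap B_\delta(x)\:.
\end{equation}
Then $S$ is covered by countably many Lipschitz images of $\R^d$.
\end{lemma}

\begin{proof}
Choose $Q_1,\dots,Q_N\in\G$ such that every $d$--plane is within distance $\frac14$ of one of them. If \eqref{cone_condition} holds and $\|\Pi_P-\Pi_{Q_j}\|\leq\frac14$, then for $y\in S\cap B_\delta(x)$,
\[
|y-x|\leq|\Pi_P(y-x)|+\tfrac14|y-x|\leq|\Pi_{Q_j}(y-x)|+\tfrac12|y-x|\:.
\]
Therefore $S$ is the union, over $j\leq N$ and integers $k\geq1$, of the sets
\[
S_{j,k}=\left\{x\in S\;:\;|y-x|\leq2|\Pi_{Q_j}(y-x)|\text{ for all }y\in S\cap B_{1/k}(x)\right\}.
\]
Cut $S_{j,k}$ into countably many pieces of diameter less than $1/k$. On each piece, $\Pi_{Q_j}$ is injective and its inverse is $2$--Lipschitz. This inverse extends, coordinate by coordinate, to a Lipschitz map from $Q_j\simeq\R^d$ to $\R^n$, whose image contains the piece.
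\end{proof}

\subsection{Proof of the static theorem}

\begin{proof}[Proof of Theorem~\ref{static}]
Let $\mu=\V$. By $(i)$ and $(ii)$, $V$ is concentrated on a set of pairs $(x,P)$ such that $x$ satisfies \eqref{ahlfors} and $E_0(x,P,V)<+\infty$. By inner regularity, we can take this set to be a countable union of compact sets. Its projection $S\subset\Omega$ is then Borel, and $\mu(\Omega\setminus S)=0$.
\begin{enumerate}[$-$]
\item Step 1: \emph{$S$ is countably $d$--rectifiable.} Let $x\in S$ and choose $P$ with $E_0(x,P,V)<+\infty$. Lemma~\ref{two_point} applies to every $y\in S\setminus\{x\}$ close to $x$. Its right-hand side is the tail of a convergent integral, so it tends to $0$ with $\rho$. Thus \eqref{cone_condition} holds for $\delta$ small enough, and by Lemma~\ref{cone} countably many Lipschitz images of $\R^d$ cover $S$. In particular, $\cH^d_{|S}$ is $\sigma$--finite.

\item Step 2: \emph{$\mu=\theta\cH^d_{|S}$.} Let $K\subset S$ be compact with $\cH^d(K)=0$. We can cover $K$ by balls centred in $K$, of radii $r_j<\dist(K,\Omega^c)$, with $\sum_jr_j^d$ arbitrarily small. Since \eqref{ahlfors} gives $\mu(K)\leq C_2\sum_jr_j^d$, we have $\mu(K)=0$. By inner regularity $\mu\ll\cH^d_{|S}$, and the Radon--Nikodym theorem provides $\theta$. Removing from $S$ the $\mu$--negligible set $\{\theta=0\}$, we may assume that $\theta>0$ on $S$.

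\item Step 3: \emph{$P=T_xS$ for $V$--almost every $(x,P)$.} For $V$--almost every $(x,P)$, the point $x$ lies in $S$, \eqref{tangent} holds, and $E_0(x,P,V)$ is finite. As $\int_0^1\frac{dr}{r}=+\infty$, the last property forces $\liminf_{r\to0}\heightex(x,P,V,r)=0$. Taking $\varphi(z)=\max(1-|z|,0)\dist(z,P)^2$ in \eqref{tangent}, we get
\[
\theta(x)\int_{T_xS}\varphi\,d\cH^d\leq\liminf_{r\to0}\heightex(x,P,V,r)=0\:.
\]
So $\varphi$ vanishes on $T_xS$, which means that $T_xS\subset P$. Both planes have dimension $d$, hence they are equal.\qedhere
\end{enumerate}
\end{proof}

\section{The approximation case}\label{approx_section}

It remains to pass to the limit in the two assumptions of Theorem~\ref{main}. They are treated independently of each other.

\subsection{Density bounds for the limit}

\begin{prop}\label{density}
Let $V_i\wto V$ and $\beta_i\to0$. Under assumption $(i)$ of Theorem~\ref{main}, every $x\in\Omega$ in the support of $\V$ satisfies \eqref{ahlfors}.
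\end{prop}

\begin{proof}
Write $\mu_i=\|V_i\|$ and $\mu=\V$. Given $0<r<\dist(x,\Omega^c)$, take $\varepsilon>0$ with $2\varepsilon<r$ and $r+2\varepsilon<\dist(x,\Omega^c)$. By \eqref{portmanteau}, $\liminf_i\mu_i(B_\varepsilon(x))\geq\mu(B_\varepsilon(x))>0$. For large $i$, there is thus a point $x_i\in B_\varepsilon(x)$ satisfying \eqref{ahlfors_i}, and $\beta_i<r-2\varepsilon<r+\varepsilon<\dist(x_i,\Omega^c)$. The inclusions
\[
B_{r-2\varepsilon}(x_i)\subset\overline B_{r-\varepsilon}(x)\subset B_r(x)\subset B_{r+\varepsilon}(x_i)
\]
and \eqref{portmanteau} give
\[
C_1(r-2\varepsilon)^d\leq\limsup_i\mu_i(\overline B_{r-\varepsilon}(x))\leq\mu(B_r(x))\leq\liminf_i\mu_i(B_r(x))\leq C_2(r+\varepsilon)^d\:.
\]
Now let $\varepsilon\to0$.
\end{proof}

\subsection{Lower semicontinuity of the energy}

\begin{prop}\label{lsc}
If $V_i\wto V$ and $\alpha_i\to0$, then
\[
\int_{\Omega\times\G}E_0(x,P,V)\,dV(x,P)\leq\liminf_i\int_{\Omega\times\G}E_{\alpha_i}(x,P,V_i)\,dV_i(x,P)\:.
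\]
\end{prop}

\begin{proof}
For a $d$--varifold $W$ and $r>0$, set
\[
H_r(W)=\int\heightex(x,P,W,r)\,dW(x,P)=\int\one_{\{|y-x|<r\}}\frac{\dist(y-x,P)^2}{r^{d+2}}\,d(W\otimes\|W\|)(x,P,y)\:.
\]
The last integrand is the product of the indicator of an open set and a nonnegative continuous function, so it is lower semicontinuous on $\Omega\times\G\times\Omega$. For fixed $r>0$ we have $\alpha_i<r$ when $i$ is large, hence \eqref{product} and \eqref{portmanteau} yield
\[
H_r(V)\leq\liminf_i\one_{\{\alpha_i<r\}}H_r(V_i)\:.
\]
By Fatou's lemma,
\[
\int_0^1H_r(V)\,\frac{dr}{r}\leq\liminf_i\int_{\alpha_i}^1H_r(V_i)\,\frac{dr}{r}\:,
\]
and this is the claimed inequality by Tonelli's theorem.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{density}, \eqref{ahlfors} holds on $\supp\V$, hence $\V$--almost everywhere. By Proposition~\ref{lsc}, $E_0(\cdot,\cdot,V)$ is $V$--integrable, hence finite $V$--almost everywhere. Theorem~\ref{static} shows that $V$ is rectifiable.
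\end{proof}

\begin{remk}
The square in the height excess plays no particular role. Both theorems hold with any exponent $q>0$ in its place: the exponent in Lemma~\ref{two_point} becomes $d+q$, and one uses $\dist(\cdot,P)^q$ in Step~3 and $\dist(\cdot,P)^q/r^{d+q}$ in Proposition~\ref{lsc}.
\end{remk}

\end{document}
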